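\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\area{\operatorname{area}}
\def\Inf{\operatorname{Inf}}

\begin{document}
\title{A Kruskal--Katona theorem for $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of subsets of an $n$-set is \emph{$t$-intersecting} if any two of its
members share at least $t$ elements. By the Ahlswede--Khachatrian theorem, the
largest such family on a given level is a Frankl family. We show that Frankl
families also govern the growth from one level to another. For every increasing
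$t$-intersecting family and every $t\leq k<(n+t)/2$, some convex combination of
Frankl families and the empty family is at least as large on every level up to
$k$, and at most as large on every level from $k$ on. This gives sharp lower
bounds for the upper shadow of a $t$-intersecting family, for the growth of its
$p$-weight, and for its total influence. We argue with lattice walks, and the
first part of the argument is a very short proof of the Ahlswede--Khachatrian
theorem itself.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $t\geq1$. We call $\cA\subset2^{[n]}$
\emph{$t$-intersecting} if $|A\cap B|\geq t$ whenever $A,B\in\cA$, and
\emph{increasing} if it contains all supersets of its members. The $j$-th
\emph{level} of $\cA$ is $\cA^{(j)}=\cA\cap\binom{[n]}j$. The basic examples
are the \emph{Frankl families}
\[
\cF_r=\{A\subset[n]:|A\cap[t+2r]|\geq t+r\},\qquad
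0\leq r\leq R:=\lfloor(n-t)/2\rfloor .
\]
It is convenient to put $\cF_{-1}=\emptyset$.

Erd\H os, Ko and Rado \cite{EKR} showed that $\cF_0^{(k)}$ is a largest
$t$-intersecting family of $k$-sets when $n$ is large. The exact range of $n$
was found by Frankl \cite{F78} for $t\geq15$ and by Wilson \cite{W} in general.
Frankl conjectured that, for $n>2k-t$, every $t$-intersecting family satisfies
\begin{equation}\label{AK}
|\cA^{(k)}|\leq\max_r|\cF_r^{(k)}|.
\end{equation}
Frankl and F\"uredi \cite{FF} proved this in a restricted range using walks in
the plane. Ahlswede and Khachatrian \cite{AK97,AK99} proved it in full by other
methods, and new proofs, which extend to $r$-wise intersections, were recently
given by Kupavskii and Shubin \cite{KS} and by Ma \cite{Ma}. Frankl, Lee,
Siggers and Tokushige \cite{FLST} carried the walk method over to cross
$t$-intersecting families in the range where $\cF_0$ is optimal; see
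\cite{ZW,TT} for later work on their problem.

Inequality \eqref{AK} concerns one level at a time. Upper bounds for several
levels together are known for particular weights on the levels
\cite{BE,ABEK,Fil}, most recently for all levels up to a given one, counted
equally \cite{GW}. Lower bounds for one level in terms of another come from the
Kruskal--Katona theorem \cite{Kr,Ka68}. That theorem makes no use of the
intersection condition, and its extremal families are no longer
$t$-intersecting once they are larger than $\cF_0^{(k)}$. For lower shadows of
$t$-intersecting families there is Katona's bound \cite{Ka64}, with refinements
for large families in \cite{F91,AAK}.

Our main result gives the upper and the lower bounds together, for all values
of the parameters.

\begin{theorem}\label{main}
Let $1\leq t\leq k<(n+t)/2$, and let $\cA\subset2^{[n]}$ be increasing and
$t$-intersecting. There are $\lambda_0,\ldots,\lambda_R\geq0$ with
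$\sum_r\lambda_r\leq1$ such that
\[
|\cA^{(j)}|\leq\sum_r\lambda_r|\cF_r^{(j)}|\quad(0\leq j\leq k),\qquad
|\cA^{(j)}|\geq\sum_r\lambda_r|\cF_r^{(j)}|\quad(k\leq j\leq n).
\]
\end{theorem}

Level $k$ alone gives \eqref{AK}. Since the $\lambda_r$ do not depend on $j$,
the first set of inequalities shows that a Frankl family is optimal for
\emph{every} choice of nonnegative weights on the levels below $(n+t)/2$.

The second set yields a theorem of Kruskal--Katona type. For
$\cA\subset\binom{[n]}k$ and $m>k$, the \emph{upper shadow} $\nabla_m\cA$
consists of the $m$-sets that contain a member of $\cA$. Let
\[
\beta_0=0,\qquad \beta_r=\frac r{t+2r-1}\quad(r\geq1).
\]
The condition $\beta_rn<k-t+1$ below says that
$|\cF_0^{(k)}|<\cdots<|\cF_r^{(k)}|$.

\begin{theorem}\label{k-thm}
Let $1\leq t\leq k<m\leq(n+t)/2$, and let $r\geq0$ satisfy $\beta_rn<k-t+1$.
Put $a_i=|\cF_i^{(k)}|$ and $b_i=|\cF_i^{(m)}|$. Every $t\textup{-}$intersecting
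$\cA\subset\binom{[n]}k$ satisfies
\[
|\nabla_m\cA|-b_r\geq\frac{b_r-b_{r-1}}{a_r-a_{r-1}}\,\big(|\cA|-a_r\big).
\]
In particular, if $|\cA|\geq|\cF_r^{(k)}|$, then
$|\nabla_m\cA|\geq|\nabla_m\cF_r^{(k)}|$.
\end{theorem}

Equality holds for both $\cF_{r-1}^{(k)}$ and $\cF_r^{(k)}$. So these
inequalities describe the greatest convex lower bound for $|\nabla_m\cA|$ in
terms of $|\cA|$, over all sizes allowed by \eqref{AK}.

There is also a $p$-weight version. For $0<p<1$ let
$\mu_p(\cA)=\sum_{A\in\cA}p^{|A|}(1-p)^{n-|A|}$. The number $\mu_p(\cF_r)$ is
the same for all $n\geq t+2r$, and we use it in this sense.

\begin{theorem}\label{p-thm}
Let $0<p<p'\leq1/2$, and let $r\geq0$ satisfy $\beta_r<p$. Every increasing
$t$-intersecting family $\cA$ satisfies
\[
\mu_{p'}(\cA)-\mu_{p'}(\cF_r)\geq
\Big(\frac{p'}p\Big)^{t+r-1}\Big(\frac{1-p'}{1-p}\Big)^{r}\,
\frac{p'-\beta_r}{p-\beta_r}\,\big(\mu_p(\cA)-\mu_p(\cF_r)\big).
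\]
In particular, if $\mu_p(\cA)\geq\mu_p(\cF_r)$, then
$\mu_{p'}(\cA)\geq\mu_{p'}(\cF_r)$.
\end{theorem}

For $r=0$ the last assertion holds without the intersection condition, and it
is a basic tool in the stability results of Ellis, Keller and Lifshitz
\cite{EKL}. For $r\geq1$ it is the intersection condition that makes $\cF_r$
extremal.

The restriction $k<(n+t)/2$ in Theorem~\ref{main} cannot be dropped. Take
$n>2t+2$ and $k=n-1$, and let $\cA$ consist of the proper supersets of $[t]$
and all sets of size at least $n-1$. This family is increasing and
$t$-intersecting. Level $t+1$ forces $\lambda_0=1$, and then the inequality on
level $n-1$ fails.

This example belongs to a wider problem, which we do not settle: to maximize
an arbitrary nonnegative combination of all the $|\cA^{(j)}|$. For $t=1$ it was
solved by P.~L.~Erd\H os, Frankl and Katona \cite{EFK}. We conjecture that for
every $t$ an optimum is found among the families
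\[
\{A\in\cF_r:|A|\geq a\}\cup\{A\subset[n]:|A|\geq n+t-a\},\qquad a\leq(n+t)/2 .
\]
For arbitrary weights we prove only that some optimal family is determined by
the size of a set and by the list of Frankl families containing it
(Lemma~\ref{pattern}). We also make no attempt to classify the cases of
equality in our theorems.

As in \cite{F78,FF,FLST}, we regard sets as walks and start with shifted
families. We then choose, among the optimal shifted families, the one that is
\emph{least} shifted. Undoing shifts is the idea behind the pushing--pulling
method of \cite{AK99}, where it is applied to an initial block of
interchangeable elements. We apply it to any two neighbouring elements. This
costs nothing on average, and it leaves a family that only records when a walk
reaches the height $t$. The reflection principle does the rest.

Section~\ref{sec:tools} contains the tools. In Section~\ref{sec:weighted} we
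prove Proposition~\ref{prop}, a statement about signed weights, and deduce
Theorem~\ref{main}. A reader who wants only a proof of \eqref{AK} can stop
after Subsection~\ref{sec:easy}. Theorems~\ref{k-thm} and~\ref{p-thm} are
proved in Section~\ref{sec:uniform}, and Section~\ref{sec:app} gives an
application to influences.

\section{Tools}\label{sec:tools}

The \emph{walk} of $A\subset[n]$ is the function
\[
h_A(j)=2|A\cap[j]|-j,\qquad 0\leq j\leq n.
\]
It starts at height $0$, and its $j$-th step goes up if $j\in A$ and down
otherwise. We identify sets with their walks. A family $\cA$ is \emph{closed}
if $A\in\cA$ and $h_A\leq h_B$ imply $B\in\cA$.

The inequality $h_A\leq h_B$ means that $B$ arises from $A$ by replacing
elements with smaller ones and adding new ones. Thus the closed families are
the shifted increasing families. The usual shifting operations preserve the
size of each level, and they preserve the properties of being increasing and
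$t$-intersecting (see \cite{F87}). Hence we have the following.

\begin{fact}\label{shift}
For every increasing $t$-intersecting family there is a closed
$t$-intersecting family with the same level sizes.
\end{fact}

Call $A$ and $B$ \emph{separated} if $h_A(j)+h_B(j)\leq2t-2$ for all $j$. Note
that $h_A(j)+h_B(j)$ is always even. The next criterion is due to Frankl
\cite{F78,F87}, and the walk $C$ in its proof is the dual walk used in
\cite{FLST}.

\begin{lemma}\label{criterion}
A closed family is $t$-intersecting iff no two of its members, equal or
distinct, are separated.
\end{lemma}

\begin{proof}
If $h_A(j)+h_B(j)\geq2t$, then $|A\cap[j]|+|B\cap[j]|\geq j+t$, so
$|A\cap B|\geq t$. Conversely, let $A$ and $B$ be separated members of a closed
family. The function $\min\{j,\,2t-2-h_A(j)\}$ is the walk of a set $C$, and
$h_B\leq h_C$, so $C$ is in the family. Once $|A\cap[j]|\geq t-1$, the minimum
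is given by its second term, and the later steps of $C$ are opposite to those
of $A$. Hence $|A\cap C|\leq t-1$.
\end{proof}

Let $0<j<n$. We say that $A$ has a \emph{corner} at $(j,H)$ if
$h_A(j-1)=h_A(j+1)=H-1$. The corner is a \emph{peak} of height $H$ if
$h_A(j)=H$, and a \emph{valley} if $h_A(j)=H-2$. Exchanging the elements $j$
and $j+1$ turns a peak into a valley and conversely. This changes neither the
size of the set nor the walk at any other time.

For $H\neq t$ define $\theta_{j,H}\colon2^{[n]}\to2^{[n]}$ as follows. A corner
at $(j,H)$ is made a peak, a corner at $(j,2t-H)$ is made a valley, and all
other walks are left alone.

\begin{lemma}\label{flip}
If $\cA$ is closed and $t$-intersecting, then so is $\theta_{j,H}^{-1}(\cA)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_{j,H}$. By Lemma~\ref{criterion} it is enough to show that
$\theta$ preserves the relation $h_A\leq h_B$ and the relation of being
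separated. In both cases only the time $j$ needs checking.

Suppose that $h_A\leq h_B$ but $h_{\theta A}(j)>h_{\theta B}(j)$. These two
heights have the same parity, and $h_{\theta A}\leq h_{\theta B}$ at the times
$j\pm1$. So $\theta A$ has a peak and $\theta B$ has a valley at one and the
same point $(j,H')$. This is impossible for $H'\in\{H,2t-H\}$ by the definition
of $\theta$. For any other $H'$ we have $\theta A=A$ and $\theta B=B$, which
contradicts $h_A\leq h_B$.

Suppose that $A$ and $B$ are separated but
$h_{\theta A}(j)+h_{\theta B}(j)\geq2t$. The sum is at most $2t-2$ at the times
$j\pm1$. So both $\theta A$ and $\theta B$ have a peak at time $j$, and the two
heights add up to $2t$. One of the walks was raised by $\theta$, so its peak
has height $H$. The other peak then has height $2t-H$. But no walk in the image
of $\theta$ has a peak at $(j,2t-H)$.
\end{proof}

Finally, let $Z=\{t,t+2,\ldots,t+2R\}$ and define the \emph{pattern} of $A$ by
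\[
I(A)=\{j\in Z:h_A(j)\geq t\}=\{t+2r:A\in\cF_r\}.
\]
Two sets whose patterns meet are not separated. At a time in $Z$ no walk has
height $t-1$, by parity. Reflecting a piece of a walk in the line of height
$t-1$ therefore replaces the pattern by its complement along that piece.

\section{Results about weighted families}\label{sec:weighted}

For real numbers $w_0,\ldots,w_n$, put $w(\cA)=\sum_jw_j|\cA^{(j)}|$.
Theorem~\ref{main} will follow from the next statement by duality.

\begin{prop}\label{prop}
Let $1\leq t\leq n$ and $0\leq b<(n+t)/2$. Suppose that $w_j\geq0$ for
$j\leq b$ and $w_j\leq0$ for $j>b$. Then every increasing $t$-intersecting
family $\cA\subset2^{[n]}$ satisfies
\[
w(\cA)\leq\max_{-1\leq r\leq R}w(\cF_r).
\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop}: Setup}\label{sec:setup}

In this subsection the weights may be arbitrary real numbers. Let
\[
\area(\cA)=\sum_{A\in\cA}\sum_{j=0}^nh_A(j).
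\]
Among the closed $t$-intersecting families of maximum weight, fix one, $\cA$,
of \emph{minimum} area. By Fact~\ref{shift} it suffices to bound $w(\cA)$.

\begin{lemma}\label{peaks}
If $A\in\cA$ has a peak of height $H\neq t$, then the set obtained by turning
this peak into a valley is also in $\cA$.
\end{lemma}

\begin{proof}
Let the peak be at time $j$. Put $\cA'=\theta_{j,H}^{-1}(\cA)$ and
$\cA''=\theta_{j,2t-H}^{-1}(\cA)$. By Lemma~\ref{flip} both are closed and
$t$-intersecting.

The walks with a corner at $(j,H)$ or $(j,2t-H)$ fall into pairs, each
consisting of a peak and the corresponding valley. Outside these pairs, $\cA'$
and $\cA''$ agree with $\cA$. They also agree with $\cA$ on any pair of which
$\cA$ contains both members or neither. As $\cA$ is closed, it contains only
the peak from each of the remaining pairs. Say there are $N$ of these. One of
$\cA',\cA''$ contains both members of such a pair, and the other contains
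neither. Therefore
\[
w(\cA')+w(\cA'')=2w(\cA),\qquad
\area(\cA')+\area(\cA'')=2\area(\cA)-2N.
\]
By the first equation both families have maximum weight. By the second, $N=0$.
\end{proof}

Given $A\in\cA$, lower peaks of height different from $t$ for as long as there
are any. We arrive at a set $\hat A\in\cA$ with $|\hat A|=|A|$ and
$h_{\hat A}\leq h_A$, all of whose peaks have height $t$. Call a set
\emph{small} if its size is less than $(n+t)/2$, that is, if its walk ends
below height $t$. If $A$ is small, then $h_{\hat A}\leq t$, with equality
exactly at the peaks.

\begin{lemma}\label{pattern}
\begin{enumerate}
\item[(i)] If $A\in\cA$, $|B|\geq|A|$ and $I(B)\supset I(A)$, then $B\in\cA$.
\item[(ii)] The patterns of any two small members of $\cA$, equal or distinct,
have a common element.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $h_B(j)\geq h_{\hat A}(j)$ if $j$ is $0$, $n$, or the time
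of a peak of $\hat A$. From any time $i$ we can follow $\hat A$ uphill to such
a time $j$. Then
\[
h_B(i)\geq h_B(j)-|i-j|\geq h_{\hat A}(j)-|i-j|=h_{\hat A}(i).
\]
So $B\in\cA$, as $\cA$ is closed.

For (ii), let $A,B\in\cA$ be small. By Lemma~\ref{criterion} there is a time
$j$ with $h_{\hat A}(j)+h_{\hat B}(j)\geq2t$. Both heights must equal $t$, so
$j\in I(A)\cap I(B)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}: An easy case}\label{sec:easy}

Here we assume that $w_j=0$ for $j>b$. This case contains \eqref{AK}. It is
also covered by the general argument below, but it has a direct proof.

We may assume that $\cA$ has a small member. Let $\ell=t+2r$ be the largest
value of $\min I(A)$ over the small $A\in\cA$. By Lemma~\ref{pattern}~(ii),
every small $A\in\cA$ satisfies $\min I(A)\leq\ell\leq\max I(A)$. Let $\cR$ be
the family of small sets whose walks have height $t-1$ at some time before
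$\ell$ and at some time after $\ell$. Then $\cR$ contains all small members of
$\cA$, and all small members of $\cF_r$.

For a walk in $\cR$, reflect the part between its first and last visits to the
height $t-1$ in the line of that height. This divides $\cR$ into pairs of sets
of equal size. The two sets of a pair are separated, so at most one of them is
in $\cA$. Exactly one of them has height at least $t$ at time $\ell$, so exactly
one is in $\cF_r$. Hence $|\cA^{(j)}|\leq|\cF_r^{(j)}|$ for all $j<(n+t)/2$,
and $w(\cA)\leq w(\cF_r)$.

\subsection{Proof of Proposition~\ref{prop}: The general case}\label{sec:general}

We first dispose of $t=1$, which follows from classical results. We may assume
$b\geq1$, since $\emptyset\notin\cA$. Put $x_j=|\cA^{(j)}|/\binom{n-1}{j-1}$.
For $1\leq j\leq b$ we have $2j\leq n$, so $x_j\leq1$ by \eqref{AK} (this is
the Erd\H os--Ko--Rado theorem). The Kruskal--Katona theorem states that the
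upper shadows of $\cA^{(j)}$ are at least as large as those of the first
$|\cA^{(j)}|$ sets of size $j$ in lexicographic order. These sets all contain
$1$, so double counting inside $\cF_0$ gives $x_{j'}\geq x_j$ for $j'>j$. Hence
$w(\cA)\leq x_bw(\cF_0)\leq\max\{0,w(\cF_0)\}$.

From now on let $t\geq2$. For $c\in Z$ with $c<n$ put
\[
\omega_c=\sum_{u=0}^{n-c-1}\binom{n-c-1}u\,w_{(c+t)/2+u}.
\]
The set of weight vectors for which the conclusion of the proposition holds for
all families is topologically closed. So, before choosing $\cA$, we may perturb
the weights and assume that $w_j>0$ for $j\leq b$, that $w_j<0$ for $j>b$, and
that no $\omega_c$ is zero.

Let $\cG$ be the family of those subsets of $Z$ that contain $I(A)$ for some
$A\in\cA$ with $|A|\leq b$. It is intersecting by Lemma~\ref{pattern}~(ii). So
$\{B:I(B)\in\cG\}$ is closed and $t$-intersecting. This family contains $\cA$
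on the levels up to $b$. By Lemma~\ref{pattern}~(i) it is contained in $\cA$ on
the higher levels. As $\cA$ has maximum weight, it follows that
\begin{equation}\label{A=G}
\cA=\{B\subset[n]:I(B)\in\cG\}.
\end{equation}

We may assume that $\cG\neq\emptyset$. Let $c$ be the largest element that
occurs in an inclusion-minimal member of $\cG$, and let $M$ be such a member
with $c\in M$. Then $M=I(A_0)$ for some $A_0\in\cA$ with $|A_0|\leq b$. By
minimality $M=I(\hat A_0)$. Thus $\hat A_0$ has a peak at $(c,t)$, and in
particular $c<n$. Put $Z'=Z\cap[c-1]$ and $I'(A)=I(A)\cap Z'$, and let
\[
\cG_0=\{I\subset Z':I\in\cG\},\qquad
\cG_1=\{I\subset Z':I\cup\{c\}\in\cG\}.
\]
These families are increasing in $2^{Z'}$, we have $\cG_0\subset\cG_1$, and
every member of $\cG_0$ meets every member of $\cG_1$. By \eqref{A=G} and the
choice of $c$,
\begin{equation}\label{split}
A\in\cA\iff I'(A)\in\cG_0,\ \text{ or }\ I'(A)\in\cG_1\text{ and }h_A(c)\geq t.
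\end{equation}

The aim of this subsection is to prove the following.

\begin{lemma}\label{G0}
$\cG_0=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. Then $\emptyset\notin\cG_1$. We consider walks of length $c-1$,
that is, subsets of $[c-1]$. Let
\[
\cP=\{X\subset[c-1]:h_X(c-1)=t-1,\ I'(X)\in\cG_1\setminus\cG_0\}.
\]
This family is not empty, because it contains $\hat A_0\cap[c-1]$.

\begin{claim}\label{exchange}
Let $\cH\subset2^{Z'}$ be increasing and intersecting, with
$\cG_0\subset\cH\subset\cG_1$. Then
\[
\omega_c\big(2\,|\{X\in\cP:I'(X)\in\cH\}|-|\cP|\big)\leq0.
\]
\end{claim}

\begin{proof}
Put $s(A)=h_A(c-1)+h_A(c+1)$. Let $\cA_\cH$ be the family of sets $A$ with
\[
I'(A)\in
\begin{cases}
\cG_0&\text{if }s(A)<2t-2,\\
\cH&\text{if }s(A)=2t-2,\\
\cG_1&\text{if }s(A)>2t-2.
\end{cases}
\]
This family is closed. Let $A,B\in\cA_\cH$. If one of them falls under the
first case, or if both fall under the second, then their patterns meet.
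Otherwise $s(A)+s(B)>4t-4$, so $h_A+h_B>2t-2$ at time $c-1$ or at time $c+1$.
Thus $A$ and $B$ are not separated, and $\cA_\cH$ is $t$-intersecting.

The heights $h_A(c\pm1)$ have the parity of $t-1$ and differ by at most $2$. So
$h_A(c)\leq t-2$ in the first case, and $h_A(c)\geq t$ in the third. In the
second case $A$ has a corner at $(c,t)$. By \eqref{split}, the families $\cA$
and $\cA_\cH$ can differ only on the pairs
\[
X\cup\{c\}\cup Y,\quad X\cup\{c+1\}\cup Y
\qquad(X\in\cP,\ Y\subset[n]\setminus[c+1]).
\]
Both sets have size $(c+t)/2+|Y|$, and $\cA$ contains just the first. The
family $\cA_\cH$ contains both if $I'(X)\in\cH$, and neither otherwise. Summing
over $X$ and $Y$, we see that the expression in the claim equals
$w(\cA_\cH)-w(\cA)$, which is at most $0$.
\end{proof}

Taking $\cH=\cG_0$ in the claim, and recalling that $\omega_c\neq0$, we get
$\omega_c>0$. We shall reach a contradiction by finding an $\cH$ that captures
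more than half of $\cP$.

\begin{claim}\label{race}
There is $\cJ\subset\cP$ with $|\cJ|>|\cP|/2$ such that
$I'(X)\cap I'(Y)\neq\emptyset$ for all $X,Y\in\cJ$.
\end{claim}

\begin{proof}
For a walk $X$ of length $c-1$ ending at height $t-1$, let $T(X)$ be the first
time at which it has that height. Let $X^*$ be obtained by reflecting the part
of $X$ after $T(X)$ in the line of height $t-1$. Then $X^{**}=X$, and
\begin{equation}\label{partition}
I'(X)\text{ and }I'(X^*)\text{ partition }\{j\in Z':j>T(X)\}.
\end{equation}
If $I'(X)\in\cG_1$, let $\tau(X)$ be the largest $j$ such that
$\{i\in I'(X):i\geq j\}\in\cG_1$. This exists and belongs to $I'(X)$, because
$\emptyset\notin\cG_1$. If $I'(X)\notin\cG_1$, let $\tau(X)=0$. By
\eqref{partition} we have $\tau(X)\neq\tau(X^*)$ for every $X\in\cP$. Define
\[
\cJ=\{X\in\cP:\tau(X)>\tau(X^*)\}.
\]

Suppose that $X,Y\in\cJ$ have disjoint patterns, and that
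$j:=\tau(X)\leq\tau(Y)$. The set $\{i\in I'(Y):i\geq j\}$ is in $\cG_1$. Its
elements are larger than $T(X)$ and lie outside $I'(X)$, so by
\eqref{partition} they lie in $I'(X^*)$. Hence $\tau(X^*)\geq j$, contrary to
$X\in\cJ$.

It remains to count. Let $X\in\cP\setminus\cJ$. Then $I'(X^*)\in\cG_1$. Also
$I'(X^*)\notin\cG_0$, since it is disjoint from $I'(X)\in\cG_1$. So
$X^*\in\cJ$. Thus reflection maps $\cP\setminus\cJ$ injectively into $\cJ$, and
it is enough to find some $X\in\cP$ with $X^*\notin\cP$. Such an $X$ lies in
$\cJ$ and is not in the image.

Choose $X\in\cP$ with $T=T(X)$ as large as possible. We have $T>0$ because
$t\geq2$, and $T<c-1$ because $I'(X)\neq\emptyset$. One of $X$ and $X^*$ steps
down after time $T$, and so has a peak at $(T,t-1)$. Lowering this peak keeps
the pattern and postpones the first visit to the height $t-1$. By the choice of
$T$, that walk is not in $\cP$. It is therefore $X^*$, and $X^*\notin\cP$.
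\end{proof}

Let $\cH\subset2^{Z'}$ be the increasing family generated by $\cG_0$ and the
sets $I'(X)$ with $X\in\cJ$. Then $\cG_0\subset\cH\subset\cG_1$. It is
intersecting, by Claim~\ref{race} and because members of $\cG_0$ meet members
of $\cG_1$. Since $\omega_c>0$ and $|\cJ|>|\cP|/2$, this contradicts
Claim~\ref{exchange}. Lemma~\ref{G0} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}: The extremal families}

Write $c=t+2r$. By Lemma~\ref{G0} and \eqref{split}, we have
$\cA\subset\cF_r$, and membership in $\cA$ depends only on the intersection
with $[c]$. In particular $b\geq|A_0|\geq t+r$. Let $f_i$ be the proportion of
$i$-subsets of $[c]$ that belong to $\cA$. As $\cA$ is increasing, $f_i$ is
nondecreasing in $i$. With $g_i(j)=\binom ci\binom{n-c}{j-i}$ we have
\[
|\cA^{(j)}|=\sum_{i=t+r}^cf_i\,g_i(j),\qquad
|\cF_r^{(j)}|=\sum_{i=t+r}^cg_i(j).
\]
For $j<j'$ it follows that
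\[
|\cA^{(j')}||\cF_r^{(j)}|-|\cA^{(j)}||\cF_r^{(j')}|
=\sum_{t+r\leq i<i'\leq c}(f_{i'}-f_i)
\big(g_i(j)g_{i'}(j')-g_{i'}(j)g_i(j')\big).
\]
Every term is nonnegative, by the log-concavity of the binomial coefficients.
So $x_j=|\cA^{(j)}|/|\cF_r^{(j)}|$ is nondecreasing for $t+r\leq j\leq n$. The
signs of the weights give $w_jx_j\leq w_jx_b$ for all these $j$. Since
$0\leq x_b\leq1$, we conclude that
\[
w(\cA)\leq x_b\,w(\cF_r)\leq\max\{0,w(\cF_r)\}.
\]
This proves Proposition~\ref{prop}.\qed

\begin{proof}[Proof of Theorem~\ref{main}]
Associate with each family the vector of its level sizes in
$\mathbb R^{n+1}$, and let $e_0,\ldots,e_n$ be the unit vectors. Let $C$ be the
sum of the convex hull of the vectors of $\cF_{-1},\ldots,\cF_R$ and the cone
generated by $-e_j$ $(j<k)$ and $e_j$ $(j>k)$. The theorem says that the vector
of $\cA$ lies in the polyhedron $C$.

If it does not, there is a linear functional $w$ with $w(\cA)>\sup_Cw$. As the
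supremum is finite, $w_j\geq0$ for $j<k$ and $w_j\leq0$ for $j>k$. This
contradicts Proposition~\ref{prop}, with $b=k$ or $b=k-1$ according to the sign
of $w_k$.
\end{proof}

\section{Results about uniform families}\label{sec:uniform}

In this section we derive Theorem~\ref{k-thm}, and obtain Theorem~\ref{p-thm}
from it by a limit. We keep the notation of Theorem~\ref{k-thm}. The sequence
$\beta_r$ is nondecreasing. Since $n\geq2k-t+2$, we have
$\beta_{k-t+1}n>k-t+1$. So there is a largest $r^*$ with
$\beta_{r^*}n<k-t+1$, and $0\leq r^*\leq k-t<R$.

\begin{lemma}\label{slopes}
We have $0=a_{-1}<a_0<\cdots<a_{r^*}$ and $a_{r^*}\geq a_{r^*+1}\geq\cdots\geq a_R$.
The slopes
\[
\sigma_r=\frac{b_r-b_{r-1}}{a_r-a_{r-1}}\qquad(0\leq r\leq r^*)
\]
are positive and nondecreasing in $r$.
\end{lemma}

\begin{proof}
Let $r\geq1$. A set is in $\cF_r\setminus\cF_{r-1}$ iff its walk has height
$t-2$ at time $t+2r-2$ and then goes up twice. It is in
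$\cF_{r-1}\setminus\cF_r$ iff its walk has height $t$ at that time and then
goes down twice. With $N=n-t-2r+1$ and $v=j-t-r+1$ we get
\begin{align}
|\cF_r^{(j)}|-|\cF_{r-1}^{(j)}|
&=\binom{t+2r-2}r\binom{N-1}{v-1}-\binom{t+2r-2}{r-1}\binom{N-1}v\nonumber\\
&=\frac1N\binom{t+2r-1}r\binom Nv\,(j-t+1-\beta_rn).\label{diff}
\end{align}
The last expression is also correct for $r=0$. If $r\leq r^*$ and
$k\leq j\leq m$, then $0\leq v\leq N$, so it is positive. If $r>r^*$ and $j=k$,
it is at most $0$. For $r\leq r^*$ it follows from \eqref{diff} that
\[
\sigma_r=\frac{m-t+1-\beta_rn}{k-t+1-\beta_rn}\;
\prod_{j=k}^{m-1}\frac{n-j-r}{j-t+2-r}.
\]
Every factor is nondecreasing in $r$, because $m>k$ and because
$n-j\geq j-t+2$ for $j<m$.
\end{proof}

\begin{lemma}\label{ratios}
For $0\leq r<R$ we have $a_{r+1}b_r\leq a_rb_{r+1}$.
\end{lemma}

\begin{proof}
Order $[n]$ at random, and let $\pi_r(i)$ be the probability that the
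$(t+r)$-th element of $[t+2r]$ to appear is in position $i$. Then
\[
\frac{|\cF_r^{(j)}|}{\binom nj}=\sum_{i=1}^j\pi_r(i),\qquad
\pi_r(i)=\binom{i-1}{t+r-1}\binom{n-i}r\Big/\binom n{t+2r}.
\]
We have $\pi_{r+1}(i)=\gamma(i)\pi_r(i)$, where $\gamma(i)$ is a positive
constant times $(i-t-r)(n-i-r)$. The function $\gamma$ is increasing for
$i\leq(n+t)/2$. Hence
\[
\frac{a_rb_{r+1}-a_{r+1}b_r}{\binom nk\binom nm}
=\sum_{i\leq k<i'\leq m}\pi_r(i)\pi_r(i')\big(\gamma(i')-\gamma(i)\big)\geq0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{k-thm}]
Let $L$ be the line $y=b_r+\sigma_r(x-a_r)$. By Lemma~\ref{slopes}, the points
$(a_i,b_i)$ with $-1\leq i\leq r^*$ lie on or above $L$. For $i>r^*$ we have
$a_i\leq a_{r^*}$, and Lemma~\ref{ratios} gives $b_i\geq a_ib_{r^*}/a_{r^*}$
(this is trivial if $a_i=0$). So $(a_i,b_i)$ lies on or above the segment from
$(0,0)$ to $(a_{r^*},b_{r^*})$, and hence on or above $L$.

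Apply Theorem~\ref{main} to the increasing family generated by $\cA$. We get
$|\cA|=\sum_i\lambda_ia_i$ and $|\nabla_m\cA|\geq\sum_i\lambda_ib_i$. So the
point $(|\cA|,|\nabla_m\cA|)$ is on or above $L$, as required. For the last
assertion, note that $\sigma_r>0$, and that $\nabla_m\cF_r^{(k)}=\cF_r^{(m)}$
because $t+r\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{p-thm}]
Let $\cA\subset2^{[n_0]}$. For large $n$ put
\[
\cA_n=\{A\subset[n]:A\cap[n_0]\in\cA\},\qquad
k=\lfloor pn\rfloor,\qquad m=\lfloor p'n\rfloor.
\]
The hypotheses of Theorem~\ref{k-thm} hold for $\cA_n^{(k)}$, and
$\nabla_m\cA_n^{(k)}\subset\cA_n^{(m)}$. As $n\to\infty$, the densities of
$\cA_n$ on the levels $k$ and $m$ tend to $\mu_p(\cA)$ and $\mu_{p'}(\cA)$, and
the same holds for $\cF_r$ and $\cF_{r-1}$. The description of the two set
differences in the proof of Lemma~\ref{slopes} gives
\[
\mu_p(\cF_r)-\mu_p(\cF_{r-1})=\binom{t+2r-1}rp^{t+r-1}(1-p)^r(p-\beta_r)>0,
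\]
and likewise for $p'$. Now divide the inequality of Theorem~\ref{k-thm} by
$\binom nm$ and let $n\to\infty$.
\end{proof}

\section{An application to influences}\label{sec:app}

Choose $A\subset[n]$ according to $\mu_p$. The \emph{total influence}
$\Inf_p(\cA)$ is the expected number of elements $i$ such that exactly one of
$A\cup\{i\}$ and $A\setminus\{i\}$ belongs to $\cA$. For increasing $\cA$ the
Margulis--Russo formula \cite{Ru} states that
$\Inf_p(\cA)=\frac d{dp}\mu_p(\cA)$. For example,
\[
\Inf_p(\cF_r)=(t+2r)\binom{t+2r-1}rp^{t+r-1}(1-p)^r.
\]
The edge-isoperimetric inequality
$p\Inf_p(\cA)\geq\mu_p(\cA)\log_p\mu_p(\cA)$ for increasing families (see
\cite{EKL}) is an equality for $\cF_0$. For $t$-intersecting families of larger
measure, we obtain bounds that are attained by the other Frankl families.

\begin{theorem}\label{inf-thm}
Let $0<p<1/2$, and let $r\geq0$ satisfy $\beta_r<p$. Every increasing
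$t$-intersecting family $\cA$ satisfies
\[
\Inf_p(\cA)-\Inf_p(\cF_r)\geq
\Big(\frac{t+r-1}p-\frac r{1-p}+\frac1{p-\beta_r}\Big)
\big(\mu_p(\cA)-\mu_p(\cF_r)\big),
\]
with equality for $\cF_{r-1}$ and $\cF_r$. In particular, $\cF_r$ has the
smallest total influence among all increasing $t$-intersecting families of
$p$-weight at least $\mu_p(\cF_r)$.
\end{theorem}

\begin{proof}
The two sides of the inequality in Theorem~\ref{p-thm} are differentiable in
$p'$, and they are equal at $p'=p$. Comparing their right derivatives at that
point gives the stated bound. For $\cF_{r-1}$ and $\cF_r$ the two sides agree
for every $p'$, so equality holds. The last assertion follows because the
coefficient is positive for $p<1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} R.~Ahlswede, H.~Aydinian, L.~H.~Khachatrian,
On shadows of intersecting families, Combinatorica 24 (2004), 555--566.

\bibitem{ABEK} R.~Ahlswede, C.~Bey, K.~Engel, L.~H.~Khachatrian,
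The $t$-intersection problem in the truncated Boolean lattice,
European J. Combin. 23 (2002), 471--487.

\bibitem{AK97} R.~Ahlswede, L.~H.~Khachatrian,
The complete intersection theorem for systems of finite sets,
European J. Combin. 18 (1997), 125--136.

\bibitem{AK99} R.~Ahlswede, L.~H.~Khachatrian,
A pushing-pulling method: new proofs of intersection theorems,
Combinatorica 19 (1999), 1--15.

\bibitem{BE} C.~Bey, K.~Engel,
Old and new results for the weighted $t$-intersection problem via AK-methods,
in: Numbers, Information and Complexity, Kluwer, 2000, 45--74.

\bibitem{EKL} D.~Ellis, N.~Keller, N.~Lifshitz,
Stability versions of Erd\H os--Ko--Rado type theorems via isoperimetry,
J. Eur. Math. Soc. 21 (2019), 3857--3902.

\bibitem{EKR} P.~Erd\H os, C.~Ko, R.~Rado,
Intersection theorems for systems of finite sets,
Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{EFK} P.~L.~Erd\H os, P.~Frankl, G.~O.~H.~Katona,
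Extremal hypergraph problems and convex hulls, Combinatorica 5 (1985), 11--26.

\bibitem{Fil} Y.~Filmus, The weighted complete intersection theorem,
J. Combin. Theory Ser. A 151 (2017), 84--101.

\bibitem{F78} P.~Frankl, The Erd\H os--Ko--Rado theorem is true for $n=ckt$,
in: Combinatorics (Keszthely, 1976), North-Holland, 1978, 365--375.

\bibitem{F87} P.~Frankl, The shifting technique in extremal set theory,
in: Surveys in Combinatorics 1987, Cambridge Univ. Press, 81--110.

\bibitem{F91} P.~Frankl, Shadows and shifting, Graphs Combin. 7 (1991), 23--29.

\bibitem{FF} P.~Frankl, Z.~F\"uredi, Beyond the Erd\H os--Ko--Rado theorem,
J. Combin. Theory Ser. A 56 (1991), 182--194.

\bibitem{FLST} P.~Frankl, S.~J.~Lee, M.~Siggers, N.~Tokushige,
An Erd\H os--Ko--Rado theorem for cross $t$-intersecting families,
J. Combin. Theory Ser. A 128 (2014), 207--249.

\bibitem{GW} J.~Gu, B.~Wu,
Extremal $t$-intersecting families in the truncated Boolean lattice,
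arXiv:2611.25346.

\bibitem{Ka64} G.~O.~H.~Katona,
Intersection theorems for systems of finite sets,
Acta Math. Acad. Sci. Hungar. 15 (1964), 329--337.

\bibitem{Ka68} G.~O.~H.~Katona, A theorem of finite sets,
in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 187--207.

\bibitem{Kr} J.~B.~Kruskal, The number of simplices in a complex,
in: Mathematical Optimization Techniques, Univ. California Press, 1963,
251--278.

\bibitem{KS} A.~Kupavskii, Y.~Shubin,
A unified complete $t$-intersection theorem for multiply intersecting families,
arXiv:2612.36093.

\bibitem{Ma} Y.~Ma,
The Erd\H os--Frankl conjecture on multiple intersections in the Boolean cube,
arXiv:2612.29659.

\bibitem{Ru} L.~Russo, An approximate zero-one law,
Z. Wahrsch. Verw. Gebiete 61 (1982), 129--139.

\bibitem{TT} H.~Tanaka, N.~Tokushige,
A semidefinite programming approach to cross $2$-intersecting families,
preprint, 2025.

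\bibitem{W} R.~M.~Wilson, The exact bound in the Erd\H os--Ko--Rado theorem,
Combinatorica 4 (1984), 247--257.

\bibitem{ZW} H.~Zhang, B.~Wu,
On a conjecture of Tokushige for cross-$t$-intersecting families,
J. Combin. Theory Ser. B 171 (2025), 49--70.

\end{thebibliography}

\end{document}
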